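# A damping law for phonons in a one-dimensional Bose gas, from weak excitation to wave steepening

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phonons in a one-dimensional (1D) Bose gas were recently reported to decay at Andreev's rate $\Gamma_k\propto k^{3/2}$, with a fitted prefactor, and to cross over to wave breaking at larger amplitude. A description covering both regimes was left open. We derive one for the onset of damping in the long-wavelength classical-field model of the gas, the Korteweg–de Vries equation with thermal white noise. The fractional loss of amplitude begins as $(u_Tkt)^{3/2}+(u_Akt)^2$, with explicit velocities $u_T\propto T^{2/3}$ and $u_A$ proportional to the excitation amplitude. The error is controlled uniformly in temperature, amplitude, wave number and box size. We also prove that the damping rate is of order $k(u_T+u_A)$ and that a finite part of the loss is permanent. This excludes Andreev's rate in the model, although the exponent $3/2$ survives in rates extracted at a fixed, short observation time.

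---

In the Luttinger-liquid picture, the phonons of a 1D quantum fluid live forever. The leading correction lets one phonon branch into two, or two merge into one. For a linear spectrum all these processes are resonant, and the golden rule diverges. Andreev [1] removed the divergence by treating the damping self-consistently, and obtained exponential decay at the rate

$$\Gamma_k=\alpha\sqrt{\frac{k_BT}{mn}}\,k^{3/2},\tag{1}$$

where $T$ is the temperature, $m$ the atomic mass, $n$ the linear density and $\alpha=0.59$. The exponent is that of the Kardar–Parisi–Zhang class [2]. The self-consistent scheme has recently been solved numerically for the full line shape [3].

Cataldini *et al.* [4] measured the decay of single phonon modes in a box trap. Exponential fits gave an exponent $1.48(3)$ and $\alpha=0.76(2)$. Above a relative amplitude of about 10% the decay became faster. Such strongly excited data had earlier been described by generalized hydrodynamics (GHD) [5], and Ref. [4] asks how the two descriptions connect.

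Existing theory does not settle this. Equation (1) is an uncontrolled resummation that ignores dispersion, and its applicability to an integrable gas has been questioned [6]. With dispersion included, the golden rule gives a rate that stays finite as $k\to0$ [7], so it must fail at long wavelengths. Refermionization predicts the relaxed phonon populations [8]. Euler-scale GHD depends on $k$ and $t$ only through $kt$, which suggests a rate linear in $k$. Euler-scale limits have been proved for the Toda lattice [9], but they do not provide an explicit law at finite $k$. Perturbative expansions for random dispersive waves have been justified for regular data on a fixed torus [10], which leaves out the thermal state and the large-box limit.

Here we prove one damping law that contains both thermal branching and merging and wave steepening, with no free parameter. It is a theorem about the standard long-wavelength model of the gas. The reduction to that model is not proved here.

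We consider a weakly interacting gas with sound speed $c$ in a box of length $L$. It starts in equilibrium in a cosine potential that imprints the density modulation $\delta n_0\cos kz$, with $k=\pi j/L$. The potential is removed at $t=0$. Unfolding the box into a ring of length $\mathcal L=2L$ gives the Korteweg–de Vries (KdV) equation (Section I of Methods),

$$q_\tau=-q_{xxx}+6qq_x,\qquad q(x,0)=\xi(x)+A\cos kx .\tag{2}$$

The thermal field $\xi$ is Gaussian white noise at fixed atom number, $\mathbb E\,\xi(x)\xi(y)=D[\delta(x-y)-1/\mathcal L]$. The parameters are

$$b=\frac{\hbar^2}{8m^2c},\qquad \tau=bt,\qquad D=\frac{k_BT}{32\,mnb^2},\qquad A=\frac{c\,\delta n_0}{8bn}.\tag{3}$$

We write $\langle g\rangle$ for the average over the ring and $g_k=\langle e^{-ikx}g\rangle$. The observable is the normalized coherent amplitude

$$F=\frac2A\,e^{-ik^3\tau}\,\mathbb E\,q_k(\tau).$$

The measured density mode is $\delta n_0\,\mathrm{Re}[Fe^{i(ck+bk^3)t}]$, so $|F|$ is its envelope.

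Let $s=k\tau$. The mismatch of the process $k\leftrightarrow(p,k-p)$, divided by $k$, is $\Delta_p=3p(k-p)$, where $p\in(2\pi/\mathcal L)\mathbb Z$. Define

$$\Lambda(s)=\frac{18D}{\mathcal L}\sum_{p\ne0,k}\phi(\Delta_p,s)+9A^2\phi(\Delta_{-k},s),\qquad
\phi(\Delta,s)=\int_0^s(s-s')e^{-i\Delta s'}ds'.\tag{4}$$

**Theorem 1.** *Let $\epsilon=Ds^{3/2}+A^2s^2$. There is a universal function $r$, with $r(\epsilon)\to0$ as $\epsilon\to0$, such that*

$$|F-1+\Lambda|\le\epsilon\,r(\epsilon)\tag{5}$$

*for all $A,D,\mathcal L>0$, all allowed $k>0$, and all times with $k^2s\le1$ and $\epsilon\le1$. In this range $\mathrm{Re}\,\Lambda$ lies between two universal positive multiples of $\epsilon$.*

The sum in Eq. (4) describes branching and merging with thermal phonons. It has the form of second-order perturbation theory and is close to the response function of Ref. [7]. The last term describes the wave merging with itself into its second harmonic. The theorem shows that these two terms are the whole leading-order answer, even in a large box and as $k\to0$, where the coupling is resonant.

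For $k^2s\to0$ the sum becomes an integral, and in laboratory units

$$1-F\simeq(1+i)\,(u_Tkt)^{3/2}+(u_Akt)^2,\tag{6}$$

$$u_T=\left[\frac{3c}{16\pi}\left(\frac{k_BT}{\hbar n}\right)^2\right]^{1/3},\qquad u_A=\frac{3c}{8\sqrt2}\,\frac{\delta n_0}{n}.\tag{7}$$

The power $3/2$ has a simple origin. Only thermal phonons with $p\lesssim(bkt)^{-1/2}$ are still resonant at time $t$, and each contributes a loss proportional to $Tk^2t^2$. Dispersion therefore limits the resonant band, whereas in Eq. (1) the damping itself limits it. The second term of Eq. (6) agrees with the leading term of Fubini's solution for a steepening wave [11].

The next result goes beyond the onset.

**Theorem 2.** *Let $\Gamma=k(A+D^{2/3})$ and suppose $k^2\le A+D^{2/3}$. There is a universal constant $C$ such that:*

*(i) $|1-F|\le C(\Gamma\tau)^{3/2}$ for $\Gamma\tau\le1$;*

*(ii) the average of $|F|$ over any interval of $\tau\ge0$ of length at least $C/\Gamma$ is at most $1-1/C$.*

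The laboratory damping rate is thus of order $k(u_T+u_A)$ at every amplitude. Part (ii) excludes Eq. (1) in this model. For $A\to0$, Andreev's lifetime exceeds $1/\Gamma$ by a factor of order $(D^{1/3}/k)^{1/2}$, which diverges as $k\to0$.

The form of Eq. (1) can nevertheless appear in a measurement. For weak excitation and small loss, the rate extracted at a fixed time, $-t^{-1}\ln|F|$, is exactly of that form at leading order, with

$$\alpha_{\rm eff}=\sqrt{\frac{3ct}{8\pi\lambda_T}},\qquad \lambda_T=\frac{2\hbar^2n}{mk_BT}.\tag{8}$$

An exponent $3/2$ in $k$ therefore does not by itself identify Andreev's mechanism.

The single-mode data of Ref. [4] have $T\approx57$ nK, $n\approx68\ \mu\mathrm m^{-1}$, $c\approx1.6\ \mu$m/ms and $L\approx49\ \mu$m. Then $D^{1/3}\approx1.1\ \mu\mathrm m^{-1}$, so all measured modes satisfy the condition of Theorem 2. Three scales can be compared.

- Equation (7) gives $u_T\approx0.10\ \mu$m/ms. The fit of Ref. [4] gives $\Gamma_k/k$ between $0.08$ and $0.15\ \mu$m/ms for $j=2$ to $8$.
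- Equation (8) gives $\alpha_{\rm eff}=0.76$ at $t\approx40$ ms, within the measured time range.
- The velocities $u_A$ and $u_T$ are equal at $\delta n_0/n\approx0.25$. At $\delta n_0/n=0.1$, where deviations were first seen, $(u_A/u_T)^2\approx0.16$.

These are checks of scale only. The experiment follows the decay to large losses, where Theorem 1 does not apply. It also involves a finite driving time, atom-number fluctuations and transverse corrections.

In summary, thermal damping and the onset of wave breaking are two terms of one three-phonon law, proved here with exact coefficients and uniform error control. The law can be tested against Eq. (1). Decay curves should collapse as functions of $kt$. The early thermal loss should be linear in $T$ and accompanied by an equal phase lag. The crossover amplitude should scale as $T^{2/3}$ and be independent of $k$.

We have not determined the shape of the decay at large loss, nor shown that $F\to0$. Equation (1) may still apply at much longer times when integrability is broken.

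## Methods and Supplementary Information

### I. Long-wavelength model.

Let $v(z,t)$ be the flow velocity carried by right-moving waves. Reflection at the walls identifies the left-movers with the continuation of $v$ to $-L<z<0$. Hence $v$ lives on a ring of length $2L$, and $\delta n=(n/c)[v(z)+v(-z)]$. To leading order in nonlinearity and dispersion, the Gross–Pitaevskii equation reduces to [12]

$$v_t+(c+\tfrac32v)v_z-bv_{zzz}=0 .$$

The leading energy is $mn\int v^2dz$ over the ring. The classical thermal state is therefore white noise of strength $k_BT/2mn$. The cosine potential shifts its mean to $(c\,\delta n_0/2n)\cos kz$. Setting $x=ct-z$, $\tau=bt$ and $q=v/4b$ gives Eqs. (2) and (3).

The reduction requires $k$ and $s^{-1/2}$ to be small compared with $mc/\hbar$ and $k_BT/\hbar c$. In Ref. [4] this holds only moderately well. The remaining sections are rigorous statements about Eq. (2).

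### II. Units and results used.

We use three published results.

(a) The KdV flow on smooth real periodic data extends to a continuous map from $H^{-3/4}$ to $C([0,\tau];H^{-3/4})$ for every $\tau$ [13].

(b) The flow preserves the law $\gamma_0$ of $\xi$ [14].

(c) Let $\gamma_u$ be the law of $\xi+u$, where $u\in L^2$ has zero mean. If a law $P$ has finite relative entropy $H(P|\gamma_u)$, then $P$ is the law of $\xi+u+h$ for some random $h$ with $\mathbb E\int h^2\le2D\,H(P|\gamma_u)$. This is Talagrand's inequality [15].

The strategy of controlling a flow by its entropy relative to a reference state is due to Yau [16].

The symmetry $q\to R^2q(Rx,R^3\tau)$ maps $(k,\mathcal L,A,D,s)$ to $(Rk,\mathcal L/R,R^2A,R^3D,s/R^2)$. It leaves $F$, $\Lambda$, $\epsilon$ and $k^2s$ unchanged. We use it to set a chosen reference time, satisfying the conditions of Theorem 1, to $s=1$. From now on

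$$k\le1,\qquad\mathcal L\ge2\pi,\qquad\epsilon=D+A^2\le1,$$

and $s\ge0$ is arbitrary.

The symbols $\lesssim$ and $O(\cdot)$ hide universal constants. For a random field, $\|g\|\lesssim a$ means that every finite moment norm of $g(x)$ is at most $a$ times a constant depending only on the order of the moment. By Hölder's inequality such bounds can be multiplied.

### III. Exact equation for the mode amplitude.

For $\mu\in[1,2]$ set

$$\kappa=\tfrac14\big[(\tfrac43i\mu-k^2)^{1/2}-ik\big],\qquad\text{so that}\qquad 6\kappa(2\kappa+ik)=i\mu .\tag{S1}$$

The principal root has positive real part and imaginary part larger than $k$. By compactness in $(k,\mu)$, the numbers $\eta=\mathrm{Re}\,\kappa$ and $\sigma=\mathrm{Im}\,\kappa^2$ lie between universal positive constants.

Since $\kappa^2$ is not real, $\psi''=(q+\kappa^2)\psi$ has a Floquet solution that decays as $x\to-\infty$, unique up to a factor. It satisfies $\mathrm{Im}(\psi'\bar\psi)=\sigma\int_{-\infty}^x|\psi|^2$, so it has no zeros. The periodic function $w=\psi'/\psi$ and its imaginary part $\rho$ obey

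$$w'+w^2=q+\kappa^2,\qquad\rho'=\sigma-2\rho\,\mathrm{Re}\,w,\qquad\rho=\frac{\sigma}{|\psi|^2}\int_{-\infty}^x|\psi|^2>0.\tag{S2}$$

In particular $\langle\mathrm{Re}\,w\rangle>0$. Thus $\partial+2w$ is invertible on periodic functions. Its inverse $G$ has the kernel $G(x,y)=\exp(-2\int_y^xw)$ for $y<x$, and Eq. (S2) gives

$$|G(x,y)|=\frac{\rho(x)}{\rho(y)}\exp\Big(-\sigma\int_y^x\frac1\rho\Big),\qquad\int_{-\infty}^x|G(x,y)|\,dy=\frac{\rho(x)}\sigma.\tag{S3}$$

The variable $f=w-\kappa$ is Gardner's transform [17], $q=f'+2\kappa f+f^2$. For smooth fields,

$$q_\tau+q'''-6qq'=(\partial+2w)\big[f_\tau+f'''-(6\kappa f^2+2f^3)'\big],$$

so the bracket vanishes on solutions of KdV.

We pass to the moving frame $\hat q(x)=q(x-k^2\tau,\tau)$, in which $F=(2/A)\,\mathbb E\hat q_k$. Put $X_\nu=(f^\nu)_k$ for $\nu=2,3$. In this frame

$$\partial_sf_k=i(6\kappa X_2+2X_3),\qquad\hat q_k=(2\kappa+ik)f_k+X_2 .$$

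Combining these with Eq. (S1), and defining $Z_\nu(s)=(2/A)\,\mathbb EX_\nu[\hat q]$, we obtain

$$\frac d{ds}(F-Z_2)=-\mu\Big(Z_2+\frac{Z_3}{3\kappa}\Big).\tag{S4}$$

The integrated identity extends to white noise. Indeed, if $q\in H^{-3/4}$, a primitive $Q$ lies locally in $L^4$. The pair $(\psi,\omega)$ with $\omega=\psi'-Q\psi$ solves

$$\psi'=Q\psi+\omega,\qquad\omega'=(\kappa^2-Q^2)\psi-Q\omega.\tag{S5}$$

The coefficients are integrable, so $w-Q$ depends continuously on $q$ in the uniform norm. Hence $X_2$ and $X_3$ are continuous on $H^{-3/4}$, and (a) applies. The proof of Lemma 4 gives $\sup_s\mathbb E|X_\nu|<\infty$, which justifies taking expectations.

### IV. Estimates for the Gardner variable.

For $q$ with a continuous primitive, let $\Xi(x)=\sup_{0\le y\le1}\big|\int_{x-y}^xq\big|$.

**Lemma 1.** $|w|+1/\rho\lesssim(1+\Xi)^3$ *at every point.*

*Proof.* Take $x=0$, $Q(0)=0$ and $\lambda=c_0/(1+\Xi(0))$, with $c_0$ small. Write Eq. (S5) on $[-\lambda,0]$ for the pair $(\psi,\lambda\omega)$ in the variable $y/\lambda$. It differs from the system for $\psi''=0$ by coefficients of size $O(c_0)$. Hence

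$$\psi(y)/\psi(0)=1+w(0)y+O(c_0)(1+\lambda|w(0)|).$$

For a small universal $c_0$, the last formula of Eq. (S2) gives $\rho(0)\gtrsim\lambda(1+\lambda^2|w(0)|^2)$. Since $\rho\le|w|$, both bounds follow. ∎

Call a random periodic field *regular* if $\|\Xi\|\lesssim\sqrt\epsilon$. Let $K=(\partial+2\kappa)^{-1}$ and $\zeta=Kq$.

**Lemma 2.** *For a regular field,*

$$\|w\|+\|1/\rho\|\lesssim1,\qquad\|\zeta\|+\|f\|\lesssim\sqrt\epsilon,\qquad\|G(x,y)\|\lesssim(1+x-y)^{-2}.$$

*Proof.* The first bound follows from Lemma 1. For the last, use Eq. (S3), the inequality $\int_y^x\rho^{-1}\ge(x-y)^2/\int_y^x\rho$, and $e^{-a}\le\min(1,a^{-2})$.

The bound on $\zeta$ follows from $\zeta(x)=2\kappa\int_0^\infty e^{-2\kappa y}\big(\int_{x-y}^xq\big)dy$. Finally,

$$(\partial+w+\kappa)(f-\zeta)=-f\zeta,$$

and the inverse of this operator has a kernel of modulus $|G|^{1/2}e^{-\eta(x-y)}$. Using $\|f\|\lesssim1$ on the right gives $\|f-\zeta\|\lesssim\sqrt\epsilon$. ∎

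The next estimate allows perturbations that are arbitrarily large locally.

**Lemma 3.** *Suppose $\sup\Xi\lesssim M$ with $M\ge1$. There is a universal $N\ge1$ such that, for every real $h\in L^2$,*

$$X_\nu[q+h]=X_\nu[q]+\langle g_\nu h\rangle+O(M^N\langle h^2\rangle),$$

*where*

$$g_\nu(y)=\nu\int_y^\infty e^{-ikx}f(x)^{\nu-1}G(x,y)\,dx .$$

*Proof.* Call a quantity *negligible* if it is $O(M^N\langle h^2\rangle)$ for some universal $N$. By Lemma 1, factors of $|w|$ and $\rho^{\pm1}$ do not affect this property.

Let tildes refer to $q+h$, and put $\chi=\tilde w-w$ and $W=|\chi|^2/\rho\tilde\rho$. Equation (S2) gives

$$\chi'=h-2w\chi-\chi^2,\qquad W'=-\sigma\Big(\frac1\rho+\frac1{\tilde\rho}\Big)W+\frac{2h\,\mathrm{Re}\,\chi}{\rho\tilde\rho}.\tag{S6}$$

We also have

$$\frac{2|h||\chi|}{\rho\tilde\rho}\le\frac{\sigma W}{2\tilde\rho}+\frac{2h^2}{\sigma\rho}.$$

Averaging the equation for $W$ over the ring shows that $\langle W\rangle$ and $\langle W/\tilde\rho\rangle$ are negligible. So are $\langle|h||\chi|/\rho\tilde\rho\rangle$ and $\langle|W'|\rangle$.

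To control the regions of large $\tilde\rho$, use the periodic angle $\theta=\arg(\tilde w-\bar w)\in(0,\pi)$. By Eq. (S2),

$$\tilde\rho=\rho-\theta'+\mathrm{Im}\frac{h+2i\sigma}{\tilde w-\bar w},\qquad|\tilde w-\bar w|\ge\max(|\chi|,\rho).$$

Multiply by $W$, average, and integrate the $\theta'$ term by parts:

$$\langle\tilde\rho W\rangle\le\langle\rho W\rangle+\pi\langle|W'|\rangle+\Big\langle\frac{|h||\chi|}{\rho\tilde\rho}\Big\rangle+2\sigma\Big\langle\frac W\rho\Big\rangle .$$

Thus $\langle|\chi|^2\rangle=\langle\rho\tilde\rho W\rangle$ is negligible.

Now expand $(f+\chi)^\nu$. The terms quadratic in $\chi$ are negligible. So is $(\chi^3)_k$, because Eq. (S6) gives

$$\chi^3=h\chi-2w\chi^2-\tfrac12(\chi^2)' .$$

In the linear term write $\chi=Gh-G(\chi^2)$. The second part is negligible by Eq. (S3) and Lemma 1. The first gives $\langle g_\nu h\rangle$. ∎

### V. Distance from the initial state.

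For a phase $\vartheta$, let $u_\vartheta=A\cos(kx+\vartheta)$ and $\ell_\vartheta(s)=1-\mathrm{Re}(e^{-i\vartheta}F)$. Let $P_s$ be the law of $\hat q$.

By (b), $H(P_s|\gamma_0)$ keeps its initial value $\mathcal LA^2/4D$. Since $\ln(d\gamma_u/d\gamma_0)=D^{-1}\int(uq-u^2/2)$, we obtain

$$H(P_s|\gamma_{u_\vartheta})=\frac{\mathcal LA^2}{2D}\,\ell_\vartheta(s).\tag{S7}$$

Positivity of the entropy gives $|F|\le1$. By (c), we may write

$$\hat q=\xi+u_\vartheta+h,\qquad\mathbb E\langle h^2\rangle\le A^2\ell_\vartheta.\tag{S8}$$

The loss of amplitude thus bounds the change of the entire state.

**Lemma 4.** *For all $s$, all $\vartheta$ and $\nu=2,3$,*

$$|Z_\nu(s)-e^{i\vartheta}Z_\nu(0)|\lesssim\epsilon^{(\nu-1)/2}\sqrt{\ell_\vartheta}+\sqrt\epsilon\,(\ell_\vartheta+\epsilon).$$

*Proof.* We first remove the rare places where the noise is large. Write $\xi$ as unconstrained white noise minus its spatial mean. Cut the ring into equal cells of length between 1 and 2, and expand that noise in the orthonormal Haar basis of each cell. The coefficients $\xi_a$ are independent Gaussians of variance $D$.

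Level $l\ge0$ has $O(2^l)$ functions per cell. An integral over an interval of length at most one receives $O(1)$ contributions from that level, each of size $O(2^{-l/2}|\xi_a|)$. Therefore such integrals are bounded by

$$O\Big(\sum_l2^{-l/2}\max|\xi_a|\Big),$$

where the maximum runs over the $O(2^l)$ nearby coefficients of level $l$. Its moment norms are $O(\sqrt{D(1+l)})$. The spatial mean involves only level zero. It follows that $\xi+u_\vartheta$ is regular, and remains so when any coefficients are deleted.

Set $M^2=1+8D\ln(1/A)$. Delete the coefficients with $|\xi_a|>M2^{l/4}$, subtract the spatial mean, and call the result $\xi^\flat$. Then $q^\flat=\xi^\flat+u_\vartheta$ is regular and has $\sup\Xi\lesssim M$. The remainder $h_0=\xi-\xi^\flat$ satisfies

$$\mathbb E\langle h_0^2\rangle\lesssim D\sum_l2^le^{-M^22^{l/2}/4D}\lesssim De^{-M^2/4D}\le A^2\epsilon .$$

Apply Lemma 3 at $q^\flat$ twice, with the perturbations $h_0+h$ and $h_0$, and subtract:

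$$X_\nu[\hat q]-X_\nu[\xi+u_\vartheta]=\langle g_\nu h\rangle+O\big(M^N\langle h^2+h_0^2\rangle\big).$$

Lemma 2 gives $\|g_\nu\|\lesssim\epsilon^{(\nu-1)/2}$. Moreover, $AM^N\lesssim A+\sqrt D\lesssim\sqrt\epsilon$, since $A\ln^{N/2}(1/A)$ is bounded. By translation invariance, $(2/A)\,\mathbb EX_\nu[\xi+u_\vartheta]=e^{i\vartheta}Z_\nu(0)$. The claim follows from the Cauchy–Schwarz inequality and Eq. (S8). ∎

### VI. Averages in the initial state.

The Laplace average of Eq. (4) is

$$\hat\Lambda(\mu)=\mu\int_0^\infty e^{-\mu s}\Lambda\,ds=\frac{18D}{\mathcal L}\sum_{p\ne0,k}\frac1{\mu(\mu+i\Delta_p)}+\frac{9A^2}{\mu(\mu+i\Delta_{-k})}.$$

**Lemma 5.** $Z_\nu(0)=O(\epsilon)$, *and*

$$Z_2(0)+\frac{Z_3(0)}{3\kappa}=\hat\Lambda(\mu)+O(\epsilon^{3/2}).$$

*Proof.* Consider the regular fields $\xi+A'\cos kx$ with $0\le A'\le A$, and let a dot denote $\partial/\partial A'$. Then $\dot f=G(\cos kx)$, so $\|\dot f\|\lesssim1$ by Eq. (S3). Iterating $f=\zeta-Kf^2$ and $\dot f=\dot\zeta-2K(f\dot f)$ gives

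$$\|f-\zeta+K\zeta^2\|\lesssim\epsilon^{3/2},\qquad\|\dot f-\dot\zeta+2K(\zeta\dot\zeta)\|\lesssim\epsilon .$$

Hence the $A'$-derivatives of $f^2$ and $f^3$ agree with those of $\zeta^2-2\zeta K\zeta^2$ and $\zeta^3$ up to $O(\epsilon^{3/2})$. At $A'=0$ the expected $k$-th Fourier coefficients of all these fields vanish by translation invariance. Integrating in $A'$, we may replace $f^2$ and $f^3$ by these polynomials in $Z_\nu(0)$, with error $O(\epsilon^{3/2})$.

The quadratic term has $\mathbb E(\zeta^2)_k=0$. By Wick's theorem the cubic terms contribute $O(D+A^2)$ to $Z_\nu(0)$, which proves the first claim.

For the second, put $K_p=(2\kappa+ip)^{-1}$. The symmetric kernel of $(\zeta^3/3\kappa-2\zeta K\zeta^2)_k$ is

$$V(p_1,p_2,p_3)=K_{p_1}K_{p_2}K_{p_3}\Big[\frac1{3\kappa}-\frac23\sum_{i=1}^3K_{k-p_i}\Big].$$

The required average is

$$\frac{D}{\mathcal L}\sum_{p\ne0}3V(k,p,-p)+\frac{A^2}4\,3V(k,k,-k).$$

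We use two identities. The first is $K_pK_{-p}=(K_p+K_{-p})/4\kappa$. The second is the telescoping sum

$$\sum_pK_{-p}K_{k-p}=\frac1{ik}\sum_p(K_{-p}-K_{k-p})=0.$$

They give

$$\sum_p3V(k,p,-p)=-4K_k\sum_pK_pK_{-p}K_{k-p}=-\frac{K_k}\kappa\sum_pK_pK_{k-p}.$$

The omitted term is $3V(k,0,0)=-K_k^2/\kappa^2$, which equals the two terms $p=0,k$ on the right. Direct evaluation also gives

$$3V(k,k,-k)=-\frac{2K_k}{\kappa}K_{-k}K_{2k}.$$

Finally, Eq. (S1) implies

$$-\frac{K_k}\kappa K_pK_{k-p}=\frac{18}{\mu(\mu+i\Delta_p)} .$$

Substitution gives $\hat\Lambda(\mu)$. ∎

### VII. Proof of the damping law.

*Growth bound.* Take $\vartheta=0$ and write $\ell=\ell_0\le2$. Lemmas 4 and 5 give $|Z_\nu(s)|\lesssim\epsilon+\sqrt{\epsilon\ell(s)}$. Integrating Eq. (S4), for $s_1<s_2$,

$$|F(s_2)-F(s_1)|\lesssim(1+s_2-s_1)\sup_{s\le s_2}\big(\epsilon+\sqrt{\epsilon\ell(s)}\big).\tag{S9}$$

Setting $s_1=0$ and using $\ell\le|1-F|$ closes the inequality:

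$$|1-F(s)|\lesssim\epsilon(1+s)^2.\tag{S10}$$

*Laplace transform.* In the Laplace transform of Eq. (S4), the terms containing $Z_2(s)$ cancel:

$$\mu\int_0^\infty e^{-\mu s}(1-F)\,ds=Z_2(0)+\frac\mu{3\kappa}\int_0^\infty e^{-\mu s}Z_3(s)\,ds .$$

Lemma 4 and Eq. (S10) give $|Z_3(s)-Z_3(0)|\lesssim\epsilon^{3/2}(1+s)^2$. With Lemma 5 we obtain the quantitative form of the law,

$$\int_0^\infty e^{-\mu s}(1-F-\Lambda)\,ds=O(\epsilon^{3/2}),\qquad1\le\mu\le2.\tag{S11}$$

*Equicontinuity.* Let $\delta=s_2-s_1\le1$. Apply Eq. (S9) in the units where $\delta$ is the reference time. This replaces $\epsilon$ by $D\delta^{3/2}+A^2\delta^2\le\epsilon\delta^{3/2}$ and leaves $\ell$ unchanged. Together with Eq. (S10),

$$|F(s_2)-F(s_1)|\lesssim\epsilon(1+s_2)\,\delta^{3/4}.$$

Also, $|\partial_s\phi|\le\min(s,2/|\Delta|)$ implies $|\Lambda'(s)|\lesssim\epsilon(1+s)$.

*Inversion.* Take any sequence of parameters with $\epsilon\to0$. The functions $(1-F-\Lambda)/\epsilon$ are locally equicontinuous and are $O((1+s)^2)$. Every subsequence therefore has a locally uniform limit point. By Eq. (S11) and dominated convergence, the Laplace transform of that limit vanishes on $[1,2]$, so the limit is zero. Evaluating at $s=1$ proves Eq. (5).

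*Size of the loss.* Each term $\mathrm{Re}\,\phi(\Delta,1)=(1-\cos\Delta)/\Delta^2$ is nonnegative, and it is bounded below for $|\Delta|\le6$. This range contains $\Delta_{-k}=-6k^2$. It also contains $\Delta_p$ for all lattice points in $-1\le p<0$, of which there are at least $\mathcal L/4\pi$. Hence

$$\mathrm{Re}\,\Lambda(1)\gtrsim\epsilon,\qquad\text{and likewise}\qquad\mathrm{Re}\,\hat\Lambda(1)\gtrsim\epsilon.\tag{S12}$$

The upper bound follows from the estimate on $\Lambda'$. This completes the proof of Theorem 1. ∎

*Long-wavelength limit.* In the present units $k^2s\to0$ means $k\to0$, which forces $\mathcal L\to\infty$. The thermal sum is then a convergent Riemann sum, with limit

$$\frac{9D}\pi\int dp\,\phi(-3p^2,s)=\frac{9D}\pi\int_0^s(s-s')\sqrt{\frac{i\pi}{3s'}}\,ds'=\sqrt{\frac{24}\pi}\,(1+i)\,Ds^{3/2}.$$

The coherent term tends to $\frac92A^2s^2$. Substituting Eq. (3) gives Eqs. (6) and (7).

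### VIII. Proof of the bounds on the damping time.

Suppose $\Gamma\tau\le1$. In the original units, $k^2s\le\Gamma\tau\le1$ and

$$\tfrac12(\Gamma\tau)^2\le\epsilon\le(\Gamma\tau)^{3/2}.$$

Taking $\tau$ as the reference time in Eq. (S10) proves part (i).

For part (ii), choose the reference time so that $\Gamma\tau$ is a small universal constant, and take $\mu=1$. At each $s$ choose $\vartheta=\arg F(s)$, so that $\ell_\vartheta=d:=1-|F|$. Let $Y=F-Z_2$. Equation (S4) and Lemmas 4 and 5 give

$$Y=e^{i\vartheta}\big[1+O(d+\epsilon)\big],\qquad Y'=-e^{i\vartheta}\big[\hat\Lambda(1)+O(\sqrt{\epsilon d}+\epsilon^{3/2})\big].$$

Therefore

$$\frac d{ds}|Y|^2=-2\,\mathrm{Re}\,\hat\Lambda(1)+O(\sqrt{\epsilon d}+\epsilon^{3/2}).$$

Average this over any interval of length $S$, and let $\bar d$ be the mean of $d$ there. Since $|Y|\lesssim1$, Eq. (S12) and the Cauchy–Schwarz inequality give

$$\epsilon\lesssim S^{-1}+\sqrt{\epsilon\bar d}+\epsilon^{3/2}.$$

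Fix the reference time so that the last term can be absorbed. Then $\epsilon$ is bounded below by a universal positive constant. For $S$ above another universal constant the first term can also be absorbed, leaving $\bar d\gtrsim\epsilon$. This proves Theorem 2. ∎
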